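\documentclass[11pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts, amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\noindent{\bf\LARGE Minimal Finite Models of Closed Surfaces}
\bigskip
\thispagestyle{plain}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the smallest finite space weakly equivalent to a closed surface of Euler characteristic $\chi$, orientable or not, has $(3+o(1))(2-\chi)^{2/3}$ points. The same holds for the smallest finite space with the fundamental group of the surface. The lower bound comes from an asymptotically sharp inequality for the rank of the cup product of an arbitrary finite space.
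\end{abstract}

\noindent{\small \it 2020 Mathematics Subject Classification.
\rm 55P10, 55P15, 06A07, 57K20, 05E45.}

\noindent{\small \it Key words and phrases. \rm Finite Spaces, Minimal Finite Models, Surfaces, Posets, Cup Product.}

\section{Introduction}

This article concerns the number of points that a finite topological space needs in order to have the weak homotopy type of a closed surface. By a theorem of McCord \cite{Mcc}, every compact polyhedron $Y$ has \textit{finite models}, that is, finite spaces weakly equivalent to $Y$. We write $m(Y)$ for the least cardinality of such a model. The models attaining it are the \textit{minimal finite models} of $Y$. Equivalently, $m(Y)$ is the size of the smallest poset whose order complex is homotopy equivalent to $Y$.

Barmak and Minian \cite{BM} determined the minimal finite models of spheres and graphs. In particular $m(S^2)=6$. The cases of the projective plane and the torus were posed as problems in \cite{HVW,Bar}. Cianci and Ottina \cite{CO} proved that $m(\RP^2)=13$, a value that Adamaszek had checked by computer, and that the torus and the Klein bottle need exactly $16$ points. As far as we know, these are the only closed surfaces for which $m$ has been computed, and the order of growth of $m$ with the genus has not been determined.

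\medskip

All our surfaces are connected. We measure a closed surface $S$ by its \textit{Euler genus} $b=2-\chi(S)$, which is $2g$ for the orientable surface of genus $g$. The face poset of a regular cell decomposition of $S$ is a finite model, but it always has more than $b$ points, because the decomposition has at least $b$ edges. In the other direction, it is shown in \cite{BM} that the fundamental group of a connected finite space is a quotient of that of a subspace whose order complex is a bipartite graph. This gives $m(S)\ge 2\sqrt{b}+2$. We prove that the correct exponent is $2/3$, and we also find the leading constant.

\begin{theorem}\label{main}
Let $S$ be a closed surface of Euler genus $b$. Then, as $b\to\infty$,
$$3b^{2/3}-120\,b^{1/2}\ \le\ m(S)\ \le\ 3b^{2/3}+O\Big(b^{2/3}\,\frac{\log\log b}{\log b}\Big).$$
The lower bound holds for every connected finite space whose fundamental group is isomorphic to $\pi_1(S)$.
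\end{theorem}

Thus a minimal finite model of the orientable surface of genus $g$ has $(3+o(1))(2g)^{2/3}$ points. The result is asymptotic, and we do not obtain the exact value of $m(S)$ for any new surface.

\medskip

The corresponding problem for simplicial complexes has a different answer. By the theorems of Ringel \cite{Rin} and Jungerman and Ringel \cite{JR}, a minimal triangulation of $S$ has $\sqrt{6b}+O(1)$ vertices. Borghini and Minian \cite{BoM} showed that allowing all complexes homotopy equivalent to $S$ saves at most one vertex. Hence the exponent $2/3$ is due to the transitivity of the order.

Homology groups do not detect this exponent. A wedge of $2g$ circles and one $2$-sphere has the homology of the orientable surface of genus $g$, and the models of \cite{BM} give it a finite model with $O(\sqrt{g})$ points. We use the ring structure instead. Long nonzero cup products are a known source of lower bounds for the number of vertices of a complex \cite{KW,GMP}. Here the relevant invariant is the rank of the product of two classes. In section 2 we prove the following result.

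\begin{theorem}\label{cup}
Let $X$ be a space with $N$ points, let $\F$ be a field and let $z\in H_2(X;\F)$. The bilinear form $(\alpha,\beta)\mapsto\langle\alpha\smile\beta,z\rangle$ on $H^1(X;\F)$ has rank at most $(N/3)^{3/2}+10N^{5/4}$.
\end{theorem}

In contrast, the dimension of $H^1(X;\F)$ can be about $N^2/4$. Theorem \ref{main} shows that the term $(N/3)^{3/2}$ is optimal.

\medskip

The upper bound is an explicit construction. In section 3 we associate a finite model to a polygonal decomposition of a surface whose edges are grouped in \textit{bundles}. The model has only one point for each bundle. In section 4 we find decompositions for which the number of bundles is negligible and the remaining points are as few as Theorem \ref{cup} allows.

\section{Preliminaries and the rank of the cup product}

We identify finite $T_0$-spaces with finite posets in the usual way \cite{Bar}. The \textit{order complex} $\K(X)$ of a poset $X$ has the nonempty chains of $X$ as simplices. We need two results of McCord \cite{Mcc}: every finite space is homotopy equivalent to a $T_0$ quotient of itself, and every finite $T_0$-space $X$ admits a weak homotopy equivalence $|\K(X)|\to X$. We may therefore restrict ourselves to posets and compute all invariants in $\K(X)$. We write $\#A$ for the cardinality of a set $A$, and $[n]=\{1,\ldots,n\}$.

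\medskip

Fix a field $\F$ and a poset $X$ with $N$ points. For $y\in X$ let
$$u(y)=\#\{v\in X \ | \ v>y\},\qquad d(y)=\#\{x\in X \ | \ x<y\}.$$
Let $Z$ be the space of simplicial $1$-cocycles of $\K(X)$ with coefficients in $\F$. For $x<y$, denote by $[x,y]\in Z^*$ the functional $\alpha\mapsto\alpha(x,y)$. The cocycle condition reads
\begin{equation}\label{cocycle}
[x,y]=[x,v]-[y,v]\qquad\text{whenever } x<y<v.
\end{equation}
For a subset $Y\subseteq X$, let $P(Y)$ be the set of pairs $(x,v)$ such that $x<y<v$ for some $y\in Y$.

The following lemma is where transitivity is used.

\begin{lemma}\label{independent}
Let $E$ be a set of pairs $(x,y)$ with $x<y$ and $y\in Y$, such that the corresponding functionals $[x,y]$ are linearly independent. Then
$$\sum_{(x,y)\in E}u(y)\le \#P(Y)+\sum_{y\in Y}u(y).$$
\end{lemma}

\begin{proof}
For $v\in X$ let $E_v=\{(x,y)\in E \ | \ y<v\}$. By (\ref{cocycle}), the functionals $[x,y]$ with $(x,y)\in E_v$ lie in the span of the $[x,v]$ with $(x,v)\in P(Y)$ and the $[y,v]$ with $y\in Y$, $y<v$. Since they are independent,
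$$\#E_v\le \#\{x \ | \ (x,v)\in P(Y)\}+\#\{y\in Y \ | \ y<v\}.$$
Now sum over $v$.
\end{proof}

Fix a simplicial $2$-chain $z$ of $\K(X)$, with coefficients $z(x,y,v)\in\F$ for $x<y<v$. For $Y\subseteq X$ consider the bilinear form on $Z$
$$\omega_Y(\alpha,\beta)=\sum_{\substack{x<y<v\\ y\in Y}}z(x,y,v)\,\alpha(x,y)\,\beta(y,v).$$
If $z$ is a cycle, then $\omega_X(\alpha,\beta)=\langle\alpha\smile\beta,z\rangle$. In that case $\omega_X$ is the pullback of the form of Theorem \ref{cup} along the surjection $Z\to H^1(X;\F)$, and the two forms have the same rank.

\begin{lemma}\label{weights}
For every $Y\subseteq X$ there are integers $0\le r_y\le u(y)$, $y\in Y$, such that
$$\rk\omega_Y\le\sum_{y\in Y}r_y\qquad\text{and}\qquad \sum_{y\in Y}r_y\,u(y)\le\#P(Y)+\sum_{y\in Y}u(y)\le N^2.$$
The same holds with $d$ in place of $u$.
\end{lemma}

\begin{proof}
For $y\in Y$ and $v>y$ let $\lambda_{y,v}=\sum_{x<y}z(x,y,v)[x,y]$. Then $\omega_Y=\sum\lambda_{y,v}\otimes[y,v]$, so the rank of $\omega_Y$ is at most the dimension of the span of the $\lambda_{y,v}$. Choose a basis of this span among the $\lambda_{y,v}$, and let $r_y$ be the number of chosen indices $(y,v)$ with first entry $y$. Then $r_y\le u(y)$ and $\rk\omega_Y\le\sum r_y$.

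If $\lambda_{y,v}$ belongs to an independent family, then some $[x,y]$ with $x<y$ lies outside the span of the other members. Replacing $\lambda_{y,v}$ by this $[x,y]$ preserves independence. We do this for each element of the basis in turn. The result is a set $E$ as in Lemma \ref{independent}, with exactly $r_y$ pairs ending in $y$ for each $y$, and that lemma gives the second inequality. The last one holds because each of its two summands is at most $\binom N2$.

Reversing the order of $X$ interchanges $u$ and $d$ and transposes $\omega_Y$. This proves the final statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cup}]
We may assume that $X$ is a poset and that $z$ is a simplicial cycle. Let $t=N^{3/4}$ and divide $X$ into three parts:
$$X_-=\{y \ | \ u(y)>t\},\qquad X_0=\{y \ | \ u(y)\le t,\ d(y)\le t\},$$
$$X_+=\{y \ | \ u(y)\le t,\ d(y)>t\}.$$
Then $\omega_X=\omega_{X_-}+\omega_{X_0}+\omega_{X_+}$. Lemma \ref{weights} gives $\rk\omega_{X_-}\le N^2/t=N^{5/4}$, and its version for $d$ gives $\rk\omega_{X_+}\le N^{5/4}$.

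\medskip

Suppose that $x<y<v$ with $y\in X_0$. Then $d(x)\le t$ and $u(v)\le t$, so $x\in X_-\cup X_0$ and $v\in X_0\cup X_+$. At most $tN$ pairs $x<v$ have $x\in X_0$, and at most $tN$ have $v\in X_0$. Hence $\#P(X_0)\le\#X_-\,\#X_++2tN$, and the integers $r_y$ provided by Lemma \ref{weights} for $Y=X_0$ satisfy
$$\sum_{y\in X_0}r_y^2\le\sum_{y\in X_0}r_y\,u(y)\le \#X_-\,\#X_++3tN.$$
By the Cauchy--Schwarz inequality, $(\rk\omega_{X_0})^2\le\#X_0\sum r_y^2$. Therefore
\begin{equation}\label{three}
\rk\omega_X\le\big(\#X_-\,\#X_0\,\#X_++3N^{11/4}\big)^{1/2}+2N^{5/4}.
\end{equation}
The three cardinalities add up to $N$, so their product is at most $(N/3)^3$. Finally,
$$\big((N/3)^3+3N^{11/4}\big)^{1/2}\le (N/3)^{3/2}+\frac{3N^{11/4}}{2(N/3)^{3/2}}\le (N/3)^{3/2}+8N^{5/4},$$
which completes the proof.
\end{proof}

\begin{coro}\label{inverse}
If the form of Theorem \ref{cup} has rank at least $b$, then $N\ge 3b^{2/3}-120\,b^{1/2}$.
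\end{coro}

\begin{proof}
We may assume that $N\le 3b^{2/3}$ and that $\theta=1-40\,b^{-1/6}$ is positive. Then $10N^{5/4}\le 40\,b^{5/6}$, so $(N/3)^{3/2}\ge\theta b$. It follows that $N\ge 3\theta^{2/3}b^{2/3}\ge 3\theta b^{2/3}$.
\end{proof}

\begin{coro}\label{lower}
Let $S$ be a closed surface of Euler genus $b$. A connected finite space $X$ with $\pi_1(X)\cong\pi_1(S)$ has at least $3b^{2/3}-120\,b^{1/2}$ points.
\end{coro}

\begin{proof}
We may assume that $X$ is a poset and that $b\ge 2$, so that $S$ is aspherical. By attaching cells of dimension at least $3$ to $|\K(X)|$ we obtain an aspherical complex, which is homotopy equivalent to $S$. Thus there is a map $f:|\K(X)|\to S$ that is surjective on $H_2(-;\F_2)$. Choose $z$ with $f_*z=[S]$. Then $\langle f^*\alpha\smile f^*\beta,z\rangle=\langle\alpha\smile\beta,[S]\rangle$ for all $\alpha,\beta\in H^1(S;\F_2)$. By Poincar\'e duality the latter form has rank $b$, and Corollary \ref{inverse} applies.
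\end{proof}

\begin{remark}
The same bound holds for the finite models of a compact connected K\"ahler manifold $M$ with first Betti number $b$. Indeed, if $M$ has complex dimension $n\ge 1$ and K\"ahler class $\kappa$, the hard Lefschetz theorem and Poincar\'e duality show that the form defined by $z=\kappa^{n-1}\frown[M]$ on $H^1(M;\mathbb{R})$ is nondegenerate.
\end{remark}

\section{Labelled maps and their finite spaces}

Gluing in pairs the sides of finitely many disjoint polygons always produces a closed $2$-manifold. A presentation of a surface $S$ of this kind is called a \textit{map} on $S$. The polygons are its \textit{faces}, the pairs of sides are its \textit{edges}, and the classes of corners identified by the gluing are its \textit{vertices}.

We consider maps with a distinguished vertex $*$ and the following property, where $C$ denotes the set of the other vertices: each face has at least four corners, these lie alternately at $*$ and in $C$, and no two of them lie at the same vertex of $C$. Every edge then joins $*$ to a vertex of $C$, which we call its \textit{end}.

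Suppose that each corner at $*$ has a label from a finite set $A$, and that corners of the same face have different labels. The \textit{port} of a side is the pair $(a,c)\in A\times C$ formed by the label of its corner at $*$ and the vertex of its other corner. The two ports of an edge are those of its sides.

Suppose also that the edges are partitioned into nonempty sets, called \textit{bundles}. Let $\Fa$ be the set of faces and $\W$ the set of bundles. For $y\in\Fa\sqcup\W$, the \textit{rectangle}
$$R(y)=A(y)\times C(y)\subseteq A\times C$$
is the smallest product set containing the ports of the sides of $y$ if $y$ is a face, or the ports of the edges of $y$ if $y$ is a bundle.

\begin{defi}
These data form a \textit{labelled map} $M$ if the following conditions hold.
\begin{enumerate}
\item[(M1)] The rectangles of different faces are disjoint.
\item[(M2)] Different edges of the same bundle have different ends.
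\item[(M3)] If $w$ is a bundle and $f$ is a face, every element of $R(w)\cap R(f)$ is a port of an edge of $w$.
\item[(M4)] The rectangles of different bundles are disjoint.
\end{enumerate}
\end{defi}

\begin{remark}\label{thin}
Two sides of one face have different ports, so (M1) implies that all the sides have different ports. Call a bundle $w$ \textit{thin} if $\#A(w)=2$, that is, if all its edges carry the same pair of labels. The rectangle of a thin bundle consists exactly of the ports of its edges. Hence, given (M1), a thin bundle satisfies (M2) and (M3), and its rectangle is disjoint from that of any other bundle satisfying (M3). It is therefore enough to check (M2), (M3) and (M4) among the bundles that are not thin.
\end{remark}

\begin{defi}
The \textit{finite space of a labelled map} $M$ is the poset
$$X(M)=A\sqcup\Fa\sqcup\W\sqcup C\sqcup\{\infty\}$$
whose order is generated by the relations $a<y<c$ for $y\in\Fa\sqcup\W$ and $(a,c)\in R(y)$, together with $x<\infty$ for $x\in A\sqcup\W$.
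\end{defi}

\begin{example}
Take one quadrilateral $f$, with labels $a,a'$ and remaining corners $c,c'$. Glue together the two sides at $c$, and also the two sides at $c'$. This is a map on $S^2$, and its two edges form a thin bundle $w$. The Hasse diagram of $X(M)$ is
\begin{displaymath}
\xymatrix@C=22pt@R=18pt{ c \ar@{-}[d] \ar@{-}[dr] & c' \ar@{-}[dl] \ar@{-}[d] & \infty \ar@{-}[dl] \\
f \ar@{-}[d] \ar@{-}[dr] & w \ar@{-}[dl] \ar@{-}[d] & \\
a & a' & }
\end{displaymath}
Its order complex collapses to the boundary of an octahedron.
\end{example}

\begin{theorem}\label{model}
If $M$ is a labelled map on $S$, then $X(M)$ is a finite model of $S$.
\end{theorem}

\begin{proof}
The complex $\K(X(M))$ has dimension two. The simplices containing $\infty$ belong to the cone $K_0=\K(A\sqcup\W\sqcup\{\infty\})$. The triangles outside $K_0$ are the sets $\{a,y,c\}$ with $y\in\Fa\sqcup\W$ and $(a,c)\in R(y)$.

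By (M1), (M3) and (M4), a pair $(a,c)$ that is not a port lies in at most one rectangle. If it lies in $R(y)$, then $\{a,c\}$ is a free face of $\{a,y,c\}$. We perform all these elementary collapses and call the remaining complex $K$. Since $K_0\subseteq K$ is contractible, $|\K(X(M))|$ is homotopy equivalent to the CW-complex $|K|/|K_0|$, which we now describe. We write $*$ for the image of $|K_0|$.

\medskip

The port of a side lies in exactly two rectangles, that of its face and that of its bundle. Therefore $K\smallsetminus K_0$ has two triangles for each side of $M$.

Let $f$ be a face. The $1$-simplices $\{a,f\}$ and $\{f,c\}$ correspond bijectively to the corners of $f$, and the triangles $\{a,f,c\}$ of $K$ correspond to its sides. These triangles form a copy of the polygon $f$, subdivided from its centre, in which the side with port $(a,c)$ is the $1$-simplex $\{a,c\}$. In $|K|/|K_0|$ the corners of these polygons are identified exactly as in $S$, but no two sides are identified.

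Let $w$ be a bundle and $c\in C(w)$. By (M2), $c$ is the end of a unique edge $e$ of $w$. Let $(a,c)$ and $(a',c)$ be its ports. The triangles of $K$ containing $\{w,c\}$ are $\{a,w,c\}$ and $\{a',w,c\}$. The simplices $\{a,w\}$ and $\{a',w\}$ lie in $K_0$, so in the quotient the union of these two triangles is a bigon from $*$ to $c$, bounded by the two sides of $e$.

This accounts for all the cells. Hence $|K|/|K_0|$ is the cell decomposition of $S$ obtained from $M$ by widening each edge to a bigon, and then subdividing.
\end{proof}

The next lemma reduces our problem to the orientable case.

\begin{lemma}\label{crosscap}
Let $M$ be a labelled map on $S$ having two edges with different ends, each in a thin bundle. Then the connected sum of $S$ and $\RP^2$ has a labelled map $M'$ with the same property and with $\#X(M')\le\#X(M)+7$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the two edges and $c_1,c_2$ their ends. Cut $S$ along the embedded arc $e_1\cup e_2$. This creates a boundary circle with consecutive vertices $c_1,*',c_2,*''$. Take a new quadrilateral with consecutive corners $c_1,a,c_2,a'$, where $a$ and $a'$ are new labels, and glue its sides
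$$c_1a,\quad c_1a',\quad c_2a,\quad c_2a'\qquad\text{to}\qquad c_1{*'},\quad c_1{*''},\quad c_2{*''},\quad c_2{*'}$$
respectively. The points $*',a,*'',a'$ are all identified. We obtain a map $M'$ with the same vertices as $M$, two more edges and one more face. A disc neighbourhood of the arc has been replaced by a compact connected surface with one boundary circle and Euler characteristic $0$, that is, by a M\"obius band.

Remove $e_1$ and $e_2$ from their bundles, discard any bundle that becomes empty, and let each of the four new edges be a bundle by itself. Since $a$ and $a'$ are new, (M1) still holds, and the rectangle of the new face does not meet those of the bundles that are not thin. These bundles have not changed, so $M'$ is a labelled map by Remark \ref{thin}. We have added two labels, one face and four thin bundles, and the new edges include one ending at $c_1$ and one ending at $c_2$.
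\end{proof}

We will produce maps from sequences of permutations. The construction is a form of the classical description of branched coverings of the sphere by their monodromy (see \cite[Chapter 1]{LZ}).

Let $\pi_1,\ldots,\pi_L$ be permutations of a finite set $C$ with $\#C\ge2$. We call the indices $\ell\in[L]$ \textit{layers}, and we write $C_\ell$ for the set of points moved by $\pi_\ell$. For each layer $\ell$ and each cycle $(c_1\,c_2\,\ldots\,c_r)$ of $\pi_\ell$ with $r\ge2$, take a polygon with consecutive corners $c_1,*,c_2,*,\ldots,c_r,*$. For $c\in C_\ell$, we denote by $(\ell,c)$ the corner $*$ that follows $c$. We denote by $(\ell,c)^-$ the side that follows $c$ and by $(\ell,c)^+$ the side that precedes it. Thus the corner $(\ell,c)$ lies between the sides $(\ell,c)^-$ and $(\ell,\pi_\ell(c))^+$.

Let $\ell'$ be the first layer after $\ell$, in the cyclic order of $[L]$, such that $c\in C_{\ell'}$. Glue $(\ell,c)^+$ to $(\ell',c)^-$, matching $c$ with $c$ and $*$ with $*$, and call the resulting edge $e(\ell,c)$.

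For a permutation $\pi$, let $\|\pi\|$ be the sum of $r-1$ over the lengths $r$ of its cycles.

\begin{lemma}\label{hurwitz}
Suppose that $\pi_L\circ\cdots\circ\pi_1$ permutes $C$ in a single cycle. Then the gluing above is a map with vertex set $\{*\}\sqcup C$ on the orientable surface of Euler genus $\sum_\ell\|\pi_\ell\|-\#C+1$.
\end{lemma}

\begin{proof}
Every $c\in C$ is moved by some $\pi_\ell$, and the corners named $c$ are glued cyclically to form one vertex. Regard the layers as residues modulo $L$. By hypothesis, the permutation $(\ell,c)\mapsto(\ell+1,\pi_\ell(c))$ of $[L]\times C$ is a single cycle. Hence so is its first return map to $\{(\ell,c) \ | \ c\in C_\ell\}$. This return map sends the corner $(\ell,c)$ to the corner adjacent to it across the side $(\ell,\pi_\ell(c))^+$. Therefore all the corners $*$ form one vertex, and in particular the manifold is connected.

Orient each polygon by the order of its corners. The sides marked $-$ point towards $*$ and those marked $+$ point away from it, so the surface is orientable. The number of edges minus the number of faces is $\sum\|\pi_\ell\|$, whence $\chi=1+\#C-\sum\|\pi_\ell\|$.
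\end{proof}

\section{Minimal finite models of surfaces}

Inequality (\ref{three}) indicates what a small model of a surface of Euler genus about $s^3$ should look like. We will use about $s^2$ labels, $s^2$ faces and $s^2$ vertices, and most faces will have an $s\times s$ rectangle. With thin bundles only, we would need on the order of $s^2$ further points. To avoid them we leave a small proportion of $A\times C$ outside the rectangles of the faces. The rectangles of larger bundles will fit in these gaps.

\begin{prop}\label{construction}
Let $h\ge3$ be an integer, let $p=\binom{h^2-1}{h}$, and let $b\ge 8p^3$ be even. The orientable surface of Euler genus $b$ has a labelled map $M$ which satisfies the hypothesis of Lemma \ref{crosscap} and such that
$$\#X(M)\le\Big(3+\frac{2}{h-1}\Big)b^{2/3}+O(p^2b^{1/3}).$$
The implied constant is absolute.
\end{prop}

\begin{proof}
Let $k=h^2$ and note that $k\le\binom{k-1}{2}\le p$. Let $n\ge2$ be the greatest integer with $(np)^3\le b$, and put
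$$s=np,\qquad T=2\Big\lfloor\frac{s}{2k}\Big\rfloor.$$
Then $T\ge2$ is even and $s-2k<kT\le s$. Define
$$Q=\{(H,x) \ | \ H\subseteq[k],\ \#H=h,\ x\in[n]\},\qquad C=Q\times[s].$$
For $i\in[k]$ let $Q_i=\{(H,x)\in Q \ | \ i\notin H\}$. We have $\#Q_i=s$ and $\#Q=sh/(h-1)$. Choose a permutation $\sigma_i$ of $Q$ that fixes $Q\smallsetminus Q_i$ pointwise, permutes $Q_i$ in a single cycle, and satisfies
$$\sigma_i(H,x)=(H,x+1)\qquad\text{for } i\notin H,\ x<n.$$

\medskip

\noindent\textit{The layers.} The sequence of permutations begins with $kT$ \textit{main layers}, indexed by the pairs $(i,t)\in[k]\times[T]$ in lexicographic order. We set
$$\pi_{(i,t)}(q,j)=\begin{cases}(\sigma_i(q),j) & \text{if $t$ is odd,}\\ (\sigma_i^{-1}(q),j) & \text{if $t$ is even.}\end{cases}$$
Their product is the identity, and $\|\pi_{(i,t)}\|=s(s-1)$.

All the subsequent layers are called \textit{auxiliary}. The first is $(q,j)\mapsto(\rho(q),j)$, where $\rho$ permutes $Q$ in a single cycle. The second is a cycle $\tau$ of length $s$ on $\{q_0\}\times[s]$, for some fixed $q_0\in Q$. Since $\tau$ contains exactly one point of each cycle of the previous permutation, the product of the two permutes $C$ in a single cycle. By Lemma \ref{hurwitz}, the layers defined so far give a surface of Euler genus
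$$b_0=kTs(s-1)+s(\#Q-1)+(s-1)-s\,\#Q+1=kTs(s-1).$$
This number is even and $s^3-(2k+1)s^2\le b_0\le s^3$. Moreover $s^3\le b<(s+p)^3\le s^3+7ps^2$. Hence $0\le b-b_0\le 10ps^2$, and we can write
$$\frac{b-b_0}{2}=g_2\,s(s-1)+g_1(s-1)+g_0$$
with integers $0\le g_2\le10p$, $0\le g_1<s$ and $0\le g_0<s-1$.

Given $2\le r\le s$ and $1\le J\le s$, choose a cycle of length $r$ in $Q$. Let $\pi$ act by this cycle on the first coordinate of $Q\times[J]$ and fix the rest of $C$. Appending the two layers $\pi,\pi^{-1}$ preserves the product and increases the Euler genus by $2J(r-1)$. We append $g_2$ such pairs with $(r,J)=(s,s)$, one with $(r,J)=(s,g_1)$ if $g_1>0$, and one with $(r,J)=(g_0+1,1)$ if $g_0>0$. We now have a map on the orientable surface of Euler genus $b$, with $O(p)$ auxiliary layers.

\medskip

\noindent\textit{The labels.} The $s$ corners at $*$ in the layer of $\tau$ receive $s$ labels that are used nowhere else. If $\ell=(i,t)$ is a main layer with $t$ even, the corner $(\ell,(q,j))$ receives the label $a(\ell,\sigma_i^{-1}(q))$. In every other layer the corner $(\ell,(q,j))$ receives the label $a(\ell,q)$. Here the symbols $a(\ell,q)$ are all distinct, and $A$ is the set of labels used.

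The corners of a face have different labels. Faces of different layers have no label in common, and different faces of one layer have no vertex of $C$ in common. Thus (M1) holds.

Let $\delta_t=1$ for odd $t$ and $\delta_t=0$ for even $t$. For $t<T$ and $c=(q,j)\in Q_i\times[s]$, the edge $e((i,t),c)$ consists of the sides $((i,t),c)^+$ and $((i,t+1),c)^-$. Their corners at $*$ are $((i,t),\pi_{(i,t)}^{-1}(c))$ and $((i,t+1),c)$. For both parities of $t$, the labels of these corners are
\begin{equation}\label{labels}
a\big((i,t),\sigma_i^{-\delta_t}(q)\big)\qquad\text{and}\qquad a\big((i,t+1),\sigma_i^{-\delta_t}(q)\big).
\end{equation}

\medskip

\noindent\textit{The bundles.} For $G\subseteq[k]$ with $\#G=h+1$, for $1\le t<T$ and for $2\le x\le n$, define the \textit{large bundle}
$$w(G,t,x)=\big\{e\big((i,t),((G\smallsetminus\{i\},x),j)\big) \ \big| \ i\in G,\ j\in[s]\big\}.$$
These sets partition the edges $e((i,t),((H,x),j))$ with $t<T$ and $x\ge2$, such an edge lying in $w(H\cup\{i\},t,x)$. All the other edges are grouped in thin bundles, according to their unordered pair of labels. In particular the edges of the face of $\tau$ lie in thin bundles, so the hypothesis of Lemma \ref{crosscap} holds.

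By Remark \ref{thin}, it remains to check (M2), (M3) and (M4) for the large bundles. Let $w=w(G,t,x)$. The end of an edge of $w$ determines $i$ and $j$, which proves (M2). By (\ref{labels}),
\begin{align*}
A(w)&=\big\{a\big((i,t'),(G\smallsetminus\{i\},x-\delta_t)\big) \ \big| \ i\in G,\ t'\in\{t,t+1\}\big\},\\
C(w)&=\big\{\big((G\smallsetminus\{i'\},x),j\big) \ \big| \ i'\in G,\ j\in[s]\big\}.
\end{align*}
Take $(a,c)\in R(w)$, with parameters $i,t',i',j$ as displayed. If $i=i'$, then $(a,c)$ is a port of an edge of $w$. If $i\ne i'$, then $i\in G\smallsetminus\{i'\}$, so $c\notin Q_i\times[s]$. But every face $f$ with $a\in A(f)$ belongs to the layer $(i,t')$ and has $C(f)\subseteq Q_i\times[s]$. Hence $(a,c)$ lies in the rectangle of no face. This proves (M3).

Finally, the pair $(a,c)$ determines $w$. From $a$ we read $G$, $t'$ and $x-\delta_t$, and from $c$ we read $x$. This gives $\delta_t$, which is the parity of $t$. Since $t\in\{t'-1,t'\}$, we also know $t$. This proves (M4).

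\medskip

\noindent\textit{The number of points.} Each main layer has $s$ labels and $s$ faces, and each auxiliary layer has $O(s)$ of both. Therefore
$$\#A\le s^2+O(ps),\qquad \#\Fa\le s^2+O(ps),\qquad \#C=\Big(1+\frac1{h-1}\Big)s^2.$$
The number of large bundles is at most
$$\binom{k}{h+1}Tn=\frac{kp}{h+1}\,Tn\le\frac{s^2}{h+1}.$$

We now count the thin bundles. At most $2s$ edges have a side in the face of $\tau$. Any other edge of a thin bundle is formed by two sides $(\ell,(q,j))^+$ and $(\ell',(q,j))^-$, and its pair of labels depends only on the triple $(\ell,\ell',q)$. If $\ell=(i,t)$ with $t<T$, then $\ell'=(i,t+1)$ and $q=(H,1)$ with $i\notin H$. There are at most $kTp\le ps$ such triples. Otherwise $\ell$ is auxiliary or of the form $(i,T)$. In that case $\ell'$ is auxiliary or of the form $(i',1)$, because the layers $(i',1),\ldots,(i',T)$ are consecutive and move the same points. This leaves $O(p)$ choices for each of $\ell$ and $\ell'$, and $O(s)$ for $q$. Hence there are $O(p^2s)$ thin bundles.

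Adding up, $\#X(M)\le(3+\frac{2}{h-1})s^2+O(p^2s)$, and $s\le b^{1/3}$.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Corollary \ref{lower}. For the upper bound, let $b$ be large and take
$$h=\Big\lfloor\frac{\log b}{20\log\log b}\Big\rfloor.$$
Then $h\ge 3$ and $p\le h^{2h}\le b^{1/10}$. In particular $8p^3\le b-2$ and $p^2b^{1/3}\le b^{8/15}$.

If $S$ is orientable, Proposition \ref{construction} gives a labelled map on $S$. Otherwise $S$ is the connected sum of an orientable surface of Euler genus $b-1$ or $b-2$ with one or two projective planes, respectively. We then apply Proposition \ref{construction} to that surface, and Lemma \ref{crosscap} once or twice. In both cases Theorem \ref{model} yields
$$m(S)\le\Big(3+\frac2{h-1}\Big)b^{2/3}+O(b^{8/15})=3b^{2/3}+O\Big(b^{2/3}\,\frac{\log\log b}{\log b}\Big),$$
as claimed.
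\end{proof}

\begin{remark}
The spaces $X(M)$ have no chains of more than three points, while the lower bound applies to all finite spaces. So models with longer chains can improve only the lower order terms.
\end{remark}

The proof also gives some information on the shape of every minimal finite model.

\begin{coro}
Let $X$ be a minimal finite model of a closed surface of Euler genus $b$. Then each of the sets $X_-$, $X_0$ and $X_+$ defined in the proof of Theorem \ref{cup} has $(1+o(1))b^{2/3}$ points as $b\to\infty$.
\end{coro}

\begin{proof}
By minimality $X$ is $T_0$, and by Theorem \ref{main} the three cardinalities add up to $(3+o(1))b^{2/3}$. By (\ref{three}), applied to the fundamental class with coefficients in $\F_2$, their product is at least $(1-o(1))b^2$. Divide each of them by $b^{2/3}$. Any limit point of the resulting triples has sum $3$ and product at least $1$, so it is $(1,1,1)$.
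\end{proof}

\end{document}
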